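# A complete coexistence criterion for Markovian viruses and their hosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Broman proved, under second moment assumptions, that the healthy and infected cells in their virus model can coexist if and only if the Malthusian parameters satisfy $\alpha>\beta>0$. We give a necessary and sufficient integral test for coexistence with no moment assumptions. It shows that coexistence can also occur when $\alpha=\beta$, and even when infection confers a strictly positive growth advantage. We also answer their question of whether the first extinction time has finite mean when $\alpha=\beta$.

## 1. Introduction

### The model

Let $(p_k)$ and $(\gamma_k)$ be probability distributions on $\{0,1,2,\dots\}$. Let $\Gamma$ have law $(\gamma_k)$, let $\lambda\ge0$, and put $\mu=p_0+\lambda$. The numbers $(X_t,Y_t)$ of healthy and infected cells form a Markov chain [3, 4] which jumps from $(x,y)$ to

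- $(x-1+k,\ y)$ at rate $xp_k$, for $k\ge0$;
- $(x,\ y-1+k)$ at rate $yp_k$, for $k\ge1$;
- $(x-(x\wedge k),\ y-1+(x\wedge k))$ at rate $y\mu\gamma_k$, for $k\ge0$ (a *lysis* of size $k$).

For an initial state with $x,y\ge1$, put
$$T=\inf\{t:X_tY_t=0\},\qquad \zeta(x,y)=P(T=\infty).$$
For $u\in[0,1]$ define the concave functions
$$\psi(u)=1-u-\sum_kp_k(1-u)^k,\qquad g(u)=1-E(1-u)^\Gamma,\qquad \varphi(u)=\psi(u)+\mu g(u)-\lambda u,$$
and the possibly infinite constants
$$\alpha=\psi'(0+)=\sum_k kp_k-1,\qquad m=E\Gamma,\qquad \delta=\mu m-\lambda,\qquad \beta=\varphi'(0+)=\alpha+\delta .$$
Thus $\delta$ is the growth advantage conferred by infection.

We make only two standing assumptions.

**(H1)** $p_1\neq1$ and $\mu(1-\gamma_0)>0$.

**(H2)** Either $\alpha<\infty$ or $\int_{0+}du/\psi(u)=\infty$.

Assumption (H1) removes trivial cases. In particular, if $\mu(1-\gamma_0)=0$, then $X$ and $Y$ are independent branching processes. Assumption (H2) is the non-explosion criterion for the branching process with offspring law $(p_k)$ [9, Ch. V]. It is needed for the model to be defined at all times. It also suffices, because that branching process dominates $X+Y$.

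### Previous results

The best result I know for this model is that of Björnberg and Broman [4]: under second moment assumptions, $\zeta>0$ if and only if $\alpha>\beta>0$. The arXiv version states the assumption for $(p_k)$ only, but the proof also uses it for $(\gamma_k)$. They further show that $ET<\infty$ when $\alpha<\beta$, and leave the case $\alpha=\beta$ open.

For the related discrete-time Galton–Watson predator–prey process of Coffey and Bühler [5], Alsmeyer [1] settled the questions of certain extinction of the prey and of its correct normalisation. Condition (N) below compares two norming functions and is in the spirit of that work. The exponential martingales we use go back to Heyde [10] and, for infinite means, Grey [8]. Density-dependent predator–prey branching models are studied in [7].

### New results

If $\alpha\le0$ or $\beta\le0$, then $\zeta\equiv0$ by comparison with a branching process. If $\beta>0$, let $v$ be the unique zero of $\varphi$ in $(0,1]$, and put $q=1-v$.

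**Theorem 1.** *Let $\alpha,\beta\in(0,\infty]$. Fix $u_0\in(0,\frac12]$ with $\psi(u_0),\varphi(u_0)>0$, and put*
$$D(u)=\int_u^{u_0}\Big(\frac1{\varphi(w)}-\frac1{\psi(w)}\Big)dw .$$
*The following are equivalent.*

*(i) $\zeta(x,y)>0$ for some $x,y\ge1$.*

*(ii) $\zeta(x,y)>0$ for all $x,y\ge1$, and $\lim_{x\to\infty}\zeta(x,y)=1-q^y$.*

*(iii) For some $c\ge0$,*
$$\int_0^{u_0}\exp\Big\{-\frac{\psi(u)}{u}\big(c+D(u)\big)\Big\}\frac{du}{u}<\infty .$$

Changing $u_0$ changes $D$ by a constant, so (iii) does not depend on $u_0$. We say that *coexistence holds* when these conditions do.

**Corollary 2.** *Let $\alpha,\beta\in(0,\infty]$.*

*(A) If $\delta<0$, coexistence holds.*

*(B) If $\delta>0$, coexistence holds if and only if*
$$\int_{0+}\frac{g(u)}{\psi(u)\,(\psi(u)+g(u))}\,du<\infty .$$
*This forces $\alpha=\infty$. If $m<\infty$, it is equivalent to $\int_{0+}u\,\psi(u)^{-2}du<\infty$.*

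*(C) If $\alpha=\beta<\infty$, coexistence holds when*
$$\liminf_{n\to\infty}\ (\log n)\,E[\Gamma;\Gamma>n]>\alpha/\mu,$$
*and fails when the corresponding $\limsup$ is less than $\alpha/\mu$.*

In particular, the criterion $\alpha>\beta>0$ is valid whenever $(p_k)$ has finite mean and $E[\Gamma\log^+\Gamma]<\infty$. The following examples show that neither hypothesis can be dropped.

**Example 1: coexistence with $\alpha=\beta$.** Let $p_2=1$ and $\lambda=1$. Put $\gamma_k=2/(k\log k)^2$ for $k\ge k_0$, where $k_0$ is so large that $\sum_{k\ge k_0}k\gamma_k<1$. Put $\gamma_1=1-\sum_{k\ge k_0}k\gamma_k$, and give the remaining mass to $\gamma_0$. Then $m=\mu=\alpha=\beta=1$ and $(\log n)E[\Gamma;\Gamma>n]\to2$, so coexistence holds. Thus a moment condition on $(p_k)$ alone does not imply the criterion of [4].

**Example 2: coexistence with a fitter virus.** Let $p_k\asymp k^{-2}(\log k)^{s-1}$ as $k\to\infty$, where $0<s\le1$. Since $1-(1-u)^k\asymp\min(1,ku)$, we have $\psi(u)\asymp u(\log\frac1u)^s$ near $0$. If $0<\delta<\infty$, then by (B) coexistence holds if and only if $s>\frac12$.

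Our second theorem answers the question about $ET$. Write **(L)** for the condition $\sum_{k\ge1}(p_k+\gamma_k)k\log k<\infty$.

**Theorem 3.** *Suppose $\alpha=\beta<\infty$, and fix $x,y\ge1$.*

*(a) If $\alpha\le0$, then $ET<\infty$.*

*(b) If $\alpha>0$ and $\gamma_0>0$, then $ET=\infty$. Under (L), moreover,*
$$P(T>t)\asymp t^{-\kappa}\quad(t\to\infty),\qquad \kappa=|\varphi'(v)|/\alpha\in(0,1].$$

*(c) If $\alpha>0$ and $\gamma_0=0$, then necessarily $p_0=0$ and $\gamma_1=1$. Under (L), $ET<\infty$ if and only if $y(1-p_1)>\alpha$.*

The exponent $\kappa$ is the classical exponent for small values of a branching martingale limit [6].

The proofs condition on the whole history of the virus. The survival of the host is then governed by one discounted sum of lysis sizes, whose expectation against a bounded martingale can be computed exactly.

## 2. Preliminaries

Throughout, $C$ and $\eta$ denote positive finite constants that may change from line to line.

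### Branching processes

We use the following standard facts [2, Ch. III], [9, Ch. V]. Suppose each individual of a process $B$ is replaced by $k$ individuals at rate $r_k$, where $\sum_k r_k<\infty$. The *mechanism* of $B$ is $\chi(u)=\sum_kr_k(1-u-(1-u)^k)$. Starting from $n$ individuals, for $0<u\le 1$,
$$E(1-u)^{B_t}=(1-w_t(u))^n,\qquad \partial_tw_t=\chi(w_t),\quad w_0(u)=u. \tag{1}$$
Here $0^0=1$, and $B_t=\infty$ after an explosion.

If $\chi'(0+)>0$, then $\chi$ has a unique zero in $(0,1]$, and $\chi'<0$ there. This zero is the survival probability from one individual. In this case $B$ is non-explosive if and only if $\int_{0+}du/\chi=\infty$.

### Construction of the model

Let $\hat Y$ be the branching process, started from $y$, in which each individual

- splits into $k\ge1$ individuals at rate $p_k$, and
- undergoes a lysis producing $k\ge0$ individuals at rate $\mu\gamma_k$.

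Its mechanism is $\varphi$. As in [4], one can couple $Y$ and $\hat Y$ so that they agree while $X>0$.

When $\hat Y$ is non-explosive, we construct the coupling as follows. First run $\hat Y$. Let $\tau_i$ and $\Gamma_i$ be the times and sizes of its lyses, and let $\mathcal Y$ be the $\sigma$-field of its whole history, including these marks. Given $\mathcal Y$, let $X$ branch with mechanism $\psi$, and remove $\Gamma_i\wedge X_{\tau_i-}$ cells at time $\tau_i$. With $\sigma=\inf\{t:X_t=0\}$, we have
$$\{T>t\}=\{\sigma>t,\ \hat Y_t>0\}.$$

Let each removed cell start an independent branching process with mechanism $\psi$. Let $\hat X\ge X$ be the sum of $X$ and all these processes. Given $\mathcal Y$, the process $\hat X$ is a branching process with mechanism $\psi$ started from $x$. Hence $\hat X$ is independent of $\mathcal Y$.

### Norming functions

For the rest of this section let $\alpha,\beta>0$. Put $\rho(u)=\psi(u)/u$. By concavity, $\rho$, $\varphi(u)/u$ and $g(u)/u$ are nonincreasing.

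If $\delta\le0$, then $\varphi\le\psi$ on $[0,1]$. If $\delta>0$, we take $u_0$ so small that $\mu g(u_0)>\lambda u_0$. In that case
$$\varphi-\psi\asymp g\quad\text{and}\quad \varphi(u)-\psi(u)\ge\eta u\qquad\text{on }(0,u_0]. \tag{2}$$
In both cases $D$ is monotone on $(0,u_0]$.

Define
$$R(u)=\int_u^{u_0}\frac{dw}{\psi(w)}\quad(0<u\le u_0),\qquad S(u)=\int_u^{u_0}\frac{dw}{\varphi(w)}\quad(0<u<v).$$
Then $D=S-R$, $R(0+)=\infty$ and $S(v-)=-\infty$. Let $a=R^{-1}:[0,\infty)\to(0,u_0]$, so that $a'=-\psi(a)$. Put $\ell=-\log(1-a)$, and note that $a\le\ell\le2a$.

In the two lemmas below we assume $S(0+)=\infty$, that is, $\hat Y$ is non-explosive. Then $b=S^{-1}:\mathbb R\to(0,v)$ satisfies $b'=-\varphi(b)$. We set $b(-\infty)=v$. For $c\ge0$ define
$$J^c_t=\sum_{\tau_i\le t}\Gamma_i\,\ell(\tau_i+c).$$

**Lemma 4.** *For $c,t\ge0$,*
$$P(\sigma\le t\mid\mathcal Y)\le\exp\{J^c_t-x\ell(c)\}, \tag{3}$$
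$$(1-e^{-J^c_t})\,P(\sigma>t\mid\mathcal Y)\le x\ell(c). \tag{4}$$

*Proof.* Condition on $\mathcal Y$ and consider
$$M_t=\exp\Big\{-\ell(t+c)X_t-\sum_{\tau_i\le t}(\Gamma_i\wedge X_{\tau_i-})\,\ell(\tau_i+c)\Big\}\in[0,1].$$
Between lyses, $e^{-\ell(t+c)X_t}=(1-a(t+c))^{X_t}$ is a martingale by (1). At a lysis $M$ does not jump, and each bounded interval contains finitely many lyses. Hence $E[M_t\mid\mathcal Y]=e^{-x\ell(c)}$.

On $\{\sigma\le t\}$ we have $X_t=0$, so $M_t\ge e^{-J_t^c}$. This gives (3).

On $\{\sigma>t\}$ every lysis up to time $t$ has removed exactly $\Gamma_i$ cells, so $1-M_t\ge1-e^{-J^c_t}$. Since $E[1-M_t\mid\mathcal Y]\le x\ell(c)$, this gives (4). ∎

For $s\in[-\infty,\infty)$, equation (1) shows that
$$Z^s_t=(1-b(s+t))^{\hat Y_t}$$
is a $[0,1]$-valued martingale with mean $f(s):=(1-b(s))^y$. The function $f$ increases from $q^y$ to $1$. Let $\mathcal S$ be the event that $\hat Y$ survives, so that $P(\mathcal S)=1-q^y$. Since $Z^s_\infty=1$ off $\mathcal S$,
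$$E[Z^s_\infty;\mathcal S]=f(s)-q^y. \tag{5}$$

For $0\le z<1$ put
$$Q_r(z)=E\big[\hat Y_r\,z^{\hat Y_r-1};\ \hat Y_r\ge1\big]\sum_kk\gamma_kz^k .$$
This is a power series with nonnegative coefficients, and so is convex in $z$.

**Lemma 5.** *For $s\in[-\infty,\infty)$, $c\ge0$ and $t\in[0,\infty]$,*
$$E[Z^s_tJ^c_t]=\mu\int_0^t\ell(r+c)\,Q_r(1-b(s+r))\,dr. \tag{6}$$
*For finite $s$ and $u=b(s+r)$,*
$$Q_r(1-u)=f'(s)\,\frac{(1-u)g'(u)}{\varphi(u)}. \tag{7}$$
*In particular, with $C$ independent of $r$ and $s$,*
$$Q_r(1-b(s+r))\le \frac{Cf'(s)}{b(s+r)}\qquad\text{whenever }s+r\ge0. \tag{8}$$

*Proof.* By optional stopping, applied to each term of the sum,
$$E[Z^s_tJ^c_t]=E\sum_{\tau_i\le t}\Gamma_i\,\ell(\tau_i+c)\,Z^s_{\tau_i}.$$
Lyses of size $k$ occur at rate $\mu\gamma_k\hat Y_{r-}$ and lead to the state $\hat Y_{r-}-1+k$. The compensation formula therefore gives (6).

Differentiating $E(1-b(s+r))^{\hat Y_r}=f(s)$ in $s$ gives
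$$\varphi(u)\,E\big[\hat Y_r(1-u)^{\hat Y_r-1}\big]=f'(s).$$
Also $\sum_kk\gamma_k(1-u)^k=(1-u)g'(u)$. This proves (7).

If $s+r\ge0$, then $u\le u_0$. For such $u$ we have $g'(u)\le g(u)/u$ and $\mu g(u)\le\varphi(u)+\lambda u\le C\varphi(u)$. This proves (8). ∎

## 3. Proof of Theorem 1

Consider the condition
$$S(0+)=\infty\quad\text{and}\quad\int_0^\infty\frac{a(t+c)}{b(t)}\,dt<\infty\ \text{ for some }c\ge0. \tag{N}$$
Clearly (ii) implies (i). We prove (i) ⇒ (N) ⇒ (ii), and then (N) ⇔ (iii).

### (i) implies (N)

We show that $\zeta\equiv0$ if (N) fails.

Suppose first that $S(0+)<\infty$. The flow (1) of $\hat Y$ satisfies $S(w_t(u))=S(u)-t$ for $0<u<v$. Hence $w_t(0+)\to v$ as $t\to\infty$, and
$$P(\hat Y_t<\infty)=(1-w_t(0+))^y\to q^y .$$
Also $P(\hat Y_t=0)\to q^y$. Since $Y$ does not explode,
$$P(T>t)\le P(0<\hat Y_t<\infty)\to0.$$

Now suppose that $S(0+)=\infty$ and that the integral in (N) diverges for every $c\geq 0$. By (5),
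$$P(\mathcal S\cap\{Z^{-n}_\infty=1\})\le f(-n)-q^y\to0\qquad(n\to\infty).$$
So almost surely on $\mathcal S$ there is an $n\in\mathbb N$ with $Z^{-n}_\infty<1$. For this $n$ we have $\liminf_{t\to\infty}b(t-n)\hat Y_t>0$.

Fix $c\ge0$. The integral in (N) diverges with $c+n$ in place of $c$, so
$$\int_0^\infty a(t+c)\hat Y_t\,dt=\infty\quad\text{a.s. on }\mathcal S. \tag{9}$$
The process $U_t=\sum_{\tau_i\le t}a(\tau_i+c)\mathbf 1\{\Gamma_i\ge1\}$ has jumps at most $1$. Its compensator is
$$\mu(1-\gamma_0)\int_0^ta(r+c)\hat Y_r\,dr .$$
Stopped when $U$ first exceeds a level $N$, the compensator has mean at most $N+1$. Its total mass is therefore almost surely finite on $\{U_\infty<\infty\}$. By (9) and (H1), $J^c_\infty\ge U_\infty=\infty$ almost surely on $\mathcal S$.

Letting $t\to\infty$ in (4) and integrating over $\mathcal S$ gives $\zeta(x,y)\le x\ell(c)$. Letting $c\to\infty$ gives $\zeta(x,y)=0$.

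### (N) implies (ii)

Take $c$ as in (N), and let $s\ge0$. By (6) and (8),
$$E[Z^s_\infty J^{c+s}_\infty]\le Cf'(s)\int_0^\infty\frac{a(r+s+c)}{b(r+s)}\,dr<\infty .$$
Thus $J^{c+s}_\infty<\infty$ almost surely on $\{Z^s_\infty>0\}$. On this event, (3) gives
$$P(\sigma<\infty\mid\mathcal Y)\le\exp\{J_\infty^{c+s}-x\ell(c+s)\}\to0\qquad(x\to\infty).$$
By bounded convergence and (5),
$$\liminf_{x\to\infty}\zeta(x,y)\ge P(\mathcal S\cap\{Z^s_\infty>0\})\ge f(s)-q^y .$$
Let $s\to\infty$. Since $\zeta(x,y)\le P(\mathcal S)$, we obtain $\zeta(x,y)\to1-q^y>0$ as $x\to\infty$.

Finally, $\alpha>0$ implies $p_k>0$ for some $k\ge2$. So from any $(x,y)$ with $x\ge1$, healthy births alone lead with positive probability to states $(x',y)$ with $x'$ as large as we like. Hence $\zeta(x,y)>0$.

### (N) is equivalent to (iii)

Write $F_c(u)=\exp\{-\rho(u)(c+D(u))\}$. For $t\ge0$ we have $R(b(t))=t-D(b(t))$, so $b(t)=a(t-D(b(t)))$. Since $(\log a)'=-\rho(a)$,
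$$\log\frac{b(t)}{a(t+c)}=\int_{t-D(b(t))}^{t+c}\rho(a(r))\,dr. \tag{10}$$
The integrand is positive and nondecreasing in $r$. So whenever $c+D(b(t))\ge0$,
$$\rho(b(t))\,\big(c+D(b(t))\big)\le\log\frac{b(t)}{a(t+c)}\le\rho(a(t+c))\,\big(c+D(b(t))\big). \tag{11}$$

*Assume (iii).* The monotone function $D$ is bounded below, since otherwise $F_c\ge1$ near $0$. Hence $S(0+)=\infty$. Increase $c$ so that $c+D\ge0$; this preserves (iii). By the first inequality in (11) and the substitution $u=b(t)$,
$$\int_0^\infty\frac{a(t+c)}{b(t)}\,dt\le\int_0^{u_0}\frac{F_c(u)}{\varphi(u)}\,du\le C\int_0^{u_0}F_c(u)\frac{du}u<\infty .$$
So (N) holds.

*Assume (N) and $\delta\le0$.* Then $D$ is nonnegative and nonincreasing, and $a(t+c)\le b(t)$. Hence $D(b(t))\le D(a(t+c))$. The second inequality in (11) now gives $a(t+c)/b(t)\ge F_c(a(t+c))$. Substituting $u=a(t+c)$ and using $1/\rho\ge e^{-\rho}$,
$$\infty>\int_0^{a(c)}\frac{F_c(u)}{u\rho(u)}\,du\ge\int_0^{a(c)}F_{c+1}(u)\frac{du}u .$$
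So (iii) holds.

*Assume (N) and $\delta>0$.* If $D(0+)=-\infty$, then (10) gives $a(t+c)\ge b(t)$ for all large $t$, contradicting (N). So $D(0+)>-\infty$. By (2),
$$\frac1{\psi(u)}-\frac1{\varphi(u)}\ge\frac{\eta}{u\,\rho(u)(\rho(u)+\eta)}\ge\frac{e^{-\rho(u)}}{Cu}.$$
Hence $\int_0^{u_0}e^{-\rho(u)}du/u<\infty$. With $c'=1-D(0+)$ we have $F_{c'}\le e^{-\rho}$, so (iii) holds. ∎

The argument also shows that
$$\text{if }\delta>0,\text{ then (iii) holds if and only if }D(0+)>-\infty. \tag{12}$$

## 4. Proof of Corollary 2

**(A)** For $u\le w\le u_0$ we have $\psi(w)-\varphi(w)\ge|\delta|w$. Therefore
$$\frac1{\varphi(w)}-\frac1{\psi(w)}\ge\frac{|\delta|}{w\rho(w)^2}\ge\frac{|\delta|}{w\rho(u)^2}.$$
It follows that
$$\rho(u)(1+D(u))\ge\rho(u)+\frac{|\delta|\log(u_0/u)}{\rho(u)}\ge2\sqrt{|\delta|\log(u_0/u)} .$$
So (iii) holds with $c=1$.

**(B)** By (2), $1/\psi-1/\varphi\asymp g/(\psi(\psi+g))$, and the criterion follows from (12). If $\alpha<\infty$, this integrand is at least $\eta/u$, so the integral diverges. If $m<\infty$, then $g(u)\asymp u$ and $\psi+g\asymp\psi$, which gives the simpler form.

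**(C)** Put $e_u(k)=k-(1-(1-u)^k)/u$. Then
$$(k-1/u)^+\le e_u(k)\le\min(k,\,k^2u). \tag{13}$$
Let $\varepsilon(u)=Ee_u(\Gamma)=m-g(u)/u$. Since $\delta=0$, we have $\psi(u)-\varphi(u)=\mu u\varepsilon(u)$. Hence, as $u\downarrow0$,
$$\rho(u)\to\alpha,\qquad \frac1{\varphi(u)}-\frac1{\psi(u)}=\Big(\frac{\mu}{\alpha^2}+o(1)\Big)\frac{\varepsilon(u)}u. \tag{14}$$
With $L=\log(1/u)$, the bounds (13) give
$$(1-L^{-1})\,E[\Gamma;\Gamma>L/u]\le\varepsilon(u)\le mL^{-2}+E[\Gamma;\Gamma>1/(uL^2)].$$
Both thresholds have logarithm asymptotic to $L$.

Under the $\liminf$ hypothesis, it follows that $\liminf_{u\downarrow0}L\varepsilon(u)>\alpha/\mu$. By (14), $\rho(u)D(u)\ge(1+\eta)\log L$ for small $u$. Thus $F_0(u)\le L^{-1-\eta}$, and (iii) holds.

Under the $\limsup$ hypothesis, the same argument gives, for each $c$, that $\rho(u)(c+D(u))\le\log L$ for small $u$. Thus $F_c(u)\ge1/L$, and (iii) fails. ∎

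## 5. Proof of Theorem 3

Here $\delta=0$. Hence $\varphi\le\psi$ and $\hat Y$ is non-explosive.

### Part (a)

The quantity $(1-u)^k-1+ku$ vanishes for $k\le1$ and is at least $u^2$ for $k\ge2$. Since $\alpha\le0$ and $p_1\ne1$,
$$\varphi(u)\le\psi(u)\le\alpha u-u^2\sum_{k\ge2}p_k\le-\eta u^2\qquad(0\le u\le1).$$
Apply (1) with $u=1$, and use the independence of $\hat X$ and $\hat Y$. This gives
$$P(T>t)\le P(\hat X_t>0)\,P(\hat Y_t>0)\le\frac{xy}{(1+\eta t)^2},$$
which is integrable.

### Notation for $\alpha>0$

Put $\theta=-\varphi'(v)>0$. Since $\varphi(1)=-\mu\gamma_0$, we have $q>0$ if and only if $\gamma_0>0$. Define
$$\kappa=\theta/\alpha\ \text{ if }q>0,\qquad\kappa=y\theta/\alpha\ \text{ if }q=0.$$

On $[u_0,v)$ we have $1/\varphi(u)=1/(\theta(v-u))+O(1)$. Integrating, we obtain for $s\ge0$
$$v-b(-s)\asymp\varphi(b(-s))\asymp e^{-\theta s},\qquad h(s):=f(-s)-q^y\asymp f'(-s)\asymp e^{-\kappa\alpha s}. \tag{15}$$
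Since $h\le1$, the bound $h(s)\le Ce^{-\kappa\alpha s}$ holds for all real $s$.

As $u\downarrow0$ we always have $R(u)\sim\alpha^{-1}\log(1/u)$. Moreover,
$$0\le\alpha-\frac{\psi(u)}u\le\alpha-\frac{\varphi(u)}u=\sum_k(p_k+\mu\gamma_k)e_u(k),$$
and (13) gives $\int_0^1e_u(k)\,du/u\le k(1+\log k)$ for $k\geq1$. Therefore, under (L),
$$R(u)=\alpha^{-1}\log(1/u)+O(1),\qquad S(u)=\alpha^{-1}\log(1/u)+O(1)\qquad\text{on }(0,u_0]. \tag{16}$$

### Lower bound

We claim that
$$P(T>t)\ge\eta\exp\{-\kappa\alpha R(u_0/t)\}\qquad(t\ge1). \tag{17}$$

Put $s=R(u_0/t)$ and $H=Z^{-s}_t-Z^{-\infty}_t$. Then $0\le H\le\mathbf 1\{\hat Y_t>0\}$ and $EH=h(s)$. By (6),
$$E[HJ^0_t]=\mu\int_0^t\ell(r)\Delta_r\,dr,\qquad\Delta_r=Q_r(1-b(r-s))-Q_r(q).$$
We bound $\Delta_r$ in three cases.

- Let $r\ge s$. By (8), (15) and $a\le b$, we have $\Delta_r\le Ch(s)/a(r-s)$.
- Let $r<s$ and $q=0$. Then $\varphi(u)\asymp1-u$ on $[u_0,1)$. So (7) and (15) give $\Delta_r\le Ch(s)$.
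- Let $r<s$ and $q>0$. Convexity of $Q_r$ on $[q,1-u_0]$, followed by (8) and (15), gives
$$\Delta_r\le\frac{v-b(r-s)}{v-u_0}\,Q_r(1-u_0)\le Ce^{-\theta(s-r)}f'(-r)\le Ch(s).$$

The function $\ell$ is integrable, since $a(r)\le u_0e^{-\rho(u_0)r}$. Also $\log a$ is concave, so $a(r)/a(r-s)\le a(s)/a(0)=1/t$ for $r\ge s$. Consequently $E[HJ^0_t]\le C_1h(s)$, where $C_1$ does not depend on $t$ or $x$. By Markov's inequality,
$$P(\hat Y_t>0,\ J^0_t\le2C_1)\ge E[H;J_t^0\le2C_1]\ge h(s)/2 .$$

If $x$ is so large that $e^{2C_1-x\ell(0)}\le\frac12$, then (3) yields $P(T>t)\ge h(s)/4$. By (15), this is (17). From a smaller $x$, the chain reaches such a state with positive probability by healthy births alone. The strong Markov property then gives (17) in general.

In particular,
$$P(T>t)\ge t^{-\kappa-o(1)}\ \text{ always},\qquad P(T>t)\ge\eta t^{-\kappa}\ \text{ under (L)}. \tag{18}$$

### Upper bound under (L)

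We use the continuous-time Kesten–Stigum theorem [2, §III.7]. It states that if a Markov branching process $B$ starts from one individual, has Malthusian parameter $\alpha>0$, and has an offspring law with finite $k\log k$ moment, then $e^{-\alpha t}B_t$ converges almost surely to a limit of mean $1$.

Put $K_t=\sum_{\tau_i\le t}\Gamma_ie^{-\alpha\tau_i}$.

**Step 1.** We show that, for all large $t$ and all $z\ge1$,
$$P(\hat Y_t>0,\ K_t\le z)\le C(z/t)^\kappa. \tag{19}$$

First start $\hat Y$ from one individual. The martingale
$$\sum_{\tau_i\le s}e^{-\alpha\tau_i}\mathbf 1\{\Gamma_i\ge1\}-\mu(1-\gamma_0)\int_0^se^{-\alpha r}\hat Y_r\,dr$$
has second moment at most $\mu/\alpha$, so it converges almost surely. Hence
$$\liminf_{s\to\infty}K_s/s\ge\mu(1-\gamma_0)\lim_{s\to\infty}e^{-\alpha s}\hat Y_s .$$
The right side is positive with positive probability. So there is $\eta_1\in(0,1)$ such that, from one individual, $P(K_s\ge\eta_1s)\ge\eta_1$ for all large $s$.

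Now return to $y$ individuals, and put $s=t/2$. Each individual alive at time $s$ independently contributes at least $\eta_1se^{-\alpha s}$ to $K_t$ with probability at least $\eta_1$. Thus
$$E[e^{-K_t/z}\mid\hat Y_s]\le(1-w)^{\hat Y_s},\qquad w=\eta_1\big(1-\exp\{-\eta_1se^{-\alpha s}/z\}\big).$$
For large $t$, uniformly in $z\ge1$, we have $\eta(t/z)e^{-\alpha s}\le w\le u_0$. By (16),
$$s-S(w)\ge\alpha^{-1}\log(t/z)-C.$$
Since $q<1-u_0$, we also have $(1-w)^n\le C((1-w)^n-q^n)$ for all $n\ge1$. Therefore
$$P(\hat Y_t>0,\ K_t\le z)\le e\,E[e^{-K_t/z};\hat Y_s>0]\le C\,E\big[(1-w)^{\hat Y_s}-q^{\hat Y_s}\big]=C\,h(s-S(w)).$$
The bound $h(r)\le Ce^{-\kappa\alpha r}$ now gives (19).

**Step 2.** Let $\hat W=\lim_{t\to\infty}e^{-\alpha t}\hat X_t$. It is independent of $\mathcal Y$ and has mean $x$. Counting only descendants of removed cells gives, on $\{\sigma>t\}$,
$$\hat W\ge\sum_{\tau_i\le t}\ \sum_{j=1}^{\Gamma_i}e^{-\alpha\tau_i}W_{ij}.$$
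Here the $W_{ij}$ are i.i.d. with mean $1$, independent of $X$ and $\mathcal Y$. Choose $\eta_2>0$ with $P(W_{ij}\ge\eta_2)\ge\eta_2$.

Condition on $X$ and $\mathcal Y$, and suppose $\sigma>t$. The weights $e^{-\alpha\tau_i}$ in the double sum total $K_t$. If $K_t>0$, the fraction of this weight carried by terms with $W_{ij}\ge\eta_2$ lies in $[0,1]$ and has mean at least $\eta_2$. It is therefore at least $\eta_2/2$ with probability at least $\eta_2/2$.

So $\hat W\ge\eta_2^2K_t/2$ with conditional probability at least $\eta_2/2$. This also holds trivially when $K_t=0$. Hence
$$\frac{\eta_2}2\,P(T>t)\le P\big(\hat Y_t>0,\ K_t\le2\hat W/\eta_2^2\big).$$
By independence and (19), for large $t$,
$$P(T>t)\le C\,E\min\Big\{1,\Big(\frac{1+\hat W}{t}\Big)^\kappa\Big\}. \tag{20}$$
If $\kappa\le1$, this gives $P(T>t)\le Ct^{-\kappa}$. If $\kappa>1$, integrating in $t$ gives $ET\le C\,E(1+\hat W)<\infty$.

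### Part (b)

For $0<u<1$,
$$\varphi'''(u)=\sum_{k\ge3}k(k-1)(k-2)(p_k+\mu\gamma_k)(1-u)^{k-3}\ge0 .$$
So $\varphi'$ is convex, and
$$0=\int_0^v\varphi'(u)\,du\le\frac v2(\alpha-\theta).$$
Thus $\kappa\le1$. Equality forces $\varphi'$ to be affine on $[0,v]$. In that case $p_k=\gamma_k=0$ for all $k\ge3$, so (L) holds.

The first bound in (18) gives $ET=\infty$ when $\kappa<1$, and the second gives it when $\kappa=1$. Under (L), the bounds (18) and (20) together give $P(T>t)\asymp t^{-\kappa}$.

### Part (c)

If $\gamma_0=0$, then $m\ge1$. The identity $0=\delta=p_0m+\lambda(m-1)$ and (H1) force $p_0=0$ and $m=1$, so $\gamma_1=1$.

Then $\varphi=\psi$, $v=1$ and $\theta=1-p_1$. Hence $\kappa=y(1-p_1)/\alpha$. Under (L), the bounds (18) and (20) show that $ET<\infty$ exactly when $\kappa>1$. ∎
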